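\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{corollaryIntro}[theoremIntro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aap}{\mathbb{A}^{+}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\nH}[1]{\lVert #1\rVert_{\mathrm H}}
\DeclareMathOperator{\ulim}{ulim}
\DeclareMathOperator{\PGL}{PGL}

\title[Ultralimits of Hilbert geometries via cones]
{Ultralimits of Hilbert geometries and non-Archimedean polytopes via cones}
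\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Flamm and Parreau that identifies an
ultralimit of rescaled real Hilbert geometries with a Hilbert metric space over
a Robinson field. We encode the Hilbert distance by conditions on a convex cone
that pass to ultralimits term by term, so that no study of boundaries or of
intersections with lines is needed. The same encoding gives a short proof of
their description of the Hilbert metric space of a non-Archimedean integral
polytope.
\end{abstract}

\maketitle

\section{Introduction}

An open properly convex subset of real projective space carries a projectively
invariant distance, its Hilbert metric. If the set varies and the metric is
scaled down, the limits are described by non-Archimedean ordered fields. For
the hyperbolic plane this goes back to Brumfiel \cite{Bru88}. The general case
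is the main theorem of Flamm and Parreau \cite[Theorem A]{FP25}, who credit
Cooper and Delp with proposing ultralimits and hyperreals in this context.

The purpose of this note is to give a simpler proof of that theorem, with the
same hypotheses and conclusions. The method also applies to the other
structural result of \cite{FP25}, on polytopes. To our knowledge the original
proofs are the only ones available so far. We use the definitions of
\cite{FP25} but none of its results, and we do not revisit its application to
the real spectrum compactification.

\subsection{Hilbert geometry over ordered valued fields}
Let $\F$ be an \emph{ordered valued field}, that is, an ordered field with a
non-trivial absolute value $|\cdot|\colon\F\to\R_{\geq0}$ that is
non-decreasing on $\F_{\geq0}$. Throughout, $d\geq2$. Let
$\Omega\subset\PP(\F^d)$ be an open convex subset of an affine chart, and let
$\Omega^*$ be the set of linear forms that vanish at no point of $\Omega$. As
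in \cite[\S3.1]{FP25}, see also \cite{Gui16}, the \emph{Hilbert
pseudo-distance} is
\begin{equation}\label{eq:def}
d_\Omega(\PP(x),\PP(y))\coloneqq\sup_{\chi,\chi'\in\Omega^*}
\log\left|\frac{\chi(y)}{\chi(x)}\cdot\frac{\chi'(x)}{\chi'(y)}\right|.
\end{equation}
Identifying points at pseudo-distance zero gives the \emph{Hilbert metric
space} $X_\Omega$. For $\F=\R$ and $\Omega$ \emph{properly convex}, i.e.\
bounded in some affine chart, $d_\Omega$ is the usual Hilbert metric.

\subsection{Ultralimits of Hilbert geometries}\label{sub:setup}
Fix a non-principal ultrafilter $\omega$ on $\N$ and real numbers
$\lambda_n\geq1$ with $\lambda_n\to\infty$. They determine a Robinson field
$\R_\omega$, and each sequence $p=(p_n)$ in $\PP(\R^d)$ has an ultralimit
$p_\omega=\ulim p_n$ in $\PP(\R_\omega^d)$, see Section~\ref{sub:robinson}.

Let $\Omega_n\subset\PP(\R^d)$ be open properly convex sets with base points
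$o_n\in\Omega_n$. One can form two limits. The first is metric. For
$p,q\in\prod_n\Omega_n$ put
\[
d_\omega(p,q)\coloneqq\lim_\omega\tfrac1{\lambda_n}d_{\Omega_n}(p_n,q_n)
\in[0,\infty],
\]
and let $X_\omega$ be the set of $p$ with $d_\omega(o,p)<\infty$, modulo the
relation $d_\omega=0$. The second is projective. It is the interior
$\Omega_\omega$ of
\[
\ulim\Omega_n\coloneqq\{p_\omega\mid p\in\textstyle\prod_n\Omega_n\}
\subset\PP(\R_\omega^d).
\]

\begin{theoremIntro}[{\cite[Theorem A]{FP25}}]\label{thm:A}
Assume that $\ulim\Omega_n$ lies in an affine chart and that
$o_\omega\in\Omega_\omega$.
\begin{enumerate}
\item The map $p\mapsto p_\omega$ induces an isometry $\overline\Phi$ from
$X_\omega$ onto $X_{\Omega_\omega}$.
\item Let $\rho_n\colon\Gamma\to\PGL(d,\R)$ be representations such that
$\rho_n(\Gamma)$ preserves $\Omega_n$, and such that
$\lim_\omega\|\rho_n(\gamma)\|^{1/\lambda_n}<\infty$ for all $\gamma$ in a
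finite symmetric generating set of $\Gamma$. Then the $\rho_n$ induce isometric
actions of $\Gamma$ on $X_\omega$ and $X_{\Omega_\omega}$, and $\overline\Phi$
is equivariant.
\end{enumerate}
\end{theoremIntro}

Here $\|\cdot\|$ is any matrix norm, evaluated on a lift of determinant $\pm1$.

The difficulty is that lying outside a set is not preserved by ultralimits. In
particular a chord of $\ulim\Omega_n$ can be larger than the ultralimit of the
corresponding chords of the $\Omega_n$. The proof in \cite[\S5]{FP25} overcomes
this in several stages. It transfers the affine chart to the $\Omega_n$, shows
by computing distances to subsets that ultralimits commute with boundaries,
deduces the shape of the chords that meet $\Omega_\omega$, and applies a
continuity result for the cross-ratio from \cite{Par22}.

We replace these stages by one observation. In Birkhoff's description of the
Hilbert metric \cite{Bir57}, see also \cite[Theorem 2.2]{LN14}, one works in
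the cone $C$ over the convex set and looks for the largest $t$ such that
$y-tx\in C$. Maximality is witnessed by a non-zero linear form $\varphi$:
\begin{equation}\label{eq:exit}
y-tx\in C,\qquad \varphi(y-tx)=0,\qquad \varphi\geq0\ \text{ on }C.
\end{equation}
These conditions are a membership, an equation and a weak inequality. All three
pass to ultralimits, and they determine the distance over every ordered valued
field. The only result of convex geometry that enters the proof is the existence of
supporting hyperplanes in $\R^d$.

\subsection{Non-Archimedean integral polytopes}
Suppose that $|\cdot|$ is ultrametric, and let $\Lambda=\log|\F^\times|$. A
polytope $P\subset\F^{d-1}$ is \emph{integral} if its vertices have coordinates
in a subfield $\K\subset\{a\in\F\mid |a|\leq1\}$. Let $K(P,\Lambda)$ be the
space obtained by gluing one Weyl chamber for each maximal flag of faces of
$P$, see Section~\ref{sub:model}.

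\begin{theoremIntro}[{\cite[Theorem C]{FP25}}]\label{thm:B}
Let $P$ be an integral polytope with non-empty interior $\Omega$. There is an
isometry from $X_\Omega$ onto $K(P,\Lambda)$ under which the barycenter of $P$
corresponds to the cone point, and the maximal simplices of the barycentric
subdivision, intersected with $\Omega$, correspond to the Weyl chambers.
\end{theoremIntro}

The original proof, modeled on \cite{Ver14}, squeezes $P$ between two simplices
for each flag, and uses two base change lemmas to build local isometries and to
match them. We use one global map instead, given by the logarithms of the facet
equations. Over $\R$ this is the classical isometric embedding in a normed
space \cite[\S3.2]{LN14}. Over a non-Archimedean field its image is a positive
Bergman fan, whose subdivision by flags of faces is due to Ardila, Klivans and
Williams \cite{AKW06}; we prove what we need of this directly. The same
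computation gives \cite[Theorem E and Corollary F]{FP25} with an error bound.

\begin{corollaryIntro}\label{cor:C}
Let $P$ be a real polytope with non-empty interior $\Omega$. There is $c\geq0$
such that, for all $\lambda>0$, the Gromov--Hausdorff distance between
$(\Omega,\frac1\lambda d_\Omega)$ and $K(P,\R)$ is at most $c/\lambda$. For a
fixed base point, the pointed Gromov--Hausdorff limit as $\lambda\to\infty$ and
all asymptotic cones are isometric to $K(P,\R)$, based at its cone point.
\end{corollaryIntro}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:exit} proves
Birkhoff's formula over ordered valued fields. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:ulim}. Section~\ref{sec:poly}, which is independent of
Section~\ref{sec:ulim}, treats polytopes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cones}
Let $\F$ be an ordered valued field. We give $\F^d$ the product topology and
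$\PP(\F^d)$ the quotient topology. The projection
$\PP\colon\F^d\setminus\{0\}\to\PP(\F^d)$ is continuous and open, and we write
$\PP(A)$ for the image of $A\setminus\{0\}$.

A \emph{cone} is a non-empty set $C\subset\F^d$ that is stable under sums and
under multiplication by $\F_{\geq0}$. Its interior is denoted by $C^\circ$. We
use two facts.
\begin{enumerate}
\item[(C1)] If $v\in C$, $x\in C^\circ$ and $r>0$, then $v+rx\in C^\circ$.
\item[(C2)] A non-zero linear form $\varphi$ that is non-negative on $C$ is
positive on $C^\circ$.
\end{enumerate}
For (C1), note that $v+rC^\circ$ is an open subset of $C$. For (C2), pick $w$
with $\varphi(w)>0$. If $x\in C^\circ$, then $x-\varepsilon w\in C$ for some
$\varepsilon>0$, so $\varphi(x)\geq\varepsilon\varphi(w)>0$.

\subsection{The Robinson field and its projective space}\label{sub:robinson}
We recall the objects in the statement of Theorem~\ref{thm:A}, see
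\cite{Par12,Par22}. A real sequence $(a_n)$ is \emph{$\omega$-bounded} if
$\lim_\omega|a_n|^{1/\lambda_n}<\infty$. These sequences form a ring, and
$\R_\omega$ is its quotient by the ideal on which the limit is $0$. The class
of $(a_n)$ is written $\ulim a_n$. Then $\R_\omega$ is an ordered valued field,
whose non-negative elements are the classes of non-negative sequences, and
whose absolute value is
\[
|\ulim a_n|=\lim_\omega|a_n|^{1/\lambda_n}.
\]
Thus $\ulim$ respects sums, products and weak inequalities.

Ultralimits of vectors, linear forms and matrices are taken entry by entry. A
sequence of unit vectors is $\omega$-bounded, and its ultralimit is non-zero
because some entry has modulus at least $1/\sqrt d$ for $\omega$-almost all
$n$. The ultralimit of $\PP(\R^d)$ is identified with $\PP(\R_\omega^d)$ by
\[
\ulim\PP(v_n)=\PP(\ulim v_n)
\]
for unit vectors $v_n$. Factoring out $\|v_n\|$ shows that this identity holds
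for all $\omega$-bounded sequences of non-zero vectors with $\ulim v_n\neq0$.

\section{Hilbert geometry of cones over ordered valued fields}\label{sec:exit}

Let $C\subset\F^d$ be a cone and $\Omega=\PP(C^\circ)$.

\begin{definition}[Exit time]
Let $x,y\in C$. An element $t\in\F_{\geq0}$ is an \emph{exit time} for $(x,y)$
if \eqref{eq:exit} holds for some non-zero linear form $\varphi$, called a
\emph{witness}.
\end{definition}

\begin{example}[Real cones]\label{ex:real}
Let $C\subset\R^d$ be a closed cone with $C\cap-C=\{0\}$, and let
$x,y\in C^\circ$. The set of $t\geq0$ with $y-tx\in C$ is closed and contains
$0$. It is bounded, since $-x\notin C$. For its largest element $t$, the point
$y-tx$ lies on $\partial C$. A supporting hyperplane of $C$ at this point is
linear, as $C$ is a cone. Hence $t$ is an exit time.
\end{example}

\begin{lemma}[Birkhoff's formula]\label{lem:birkhoff}
Let $x,y\in C^\circ$, and let $t$ and $s$ be exit times for $(x,y)$ and $(y,x)$
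respectively. Then $s,t>0$ and
\[
d_\Omega(\PP(x),\PP(y))=-\log|st|.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ and $\psi$ be witnesses for $t$ and $s$. By (C2) they belong to
$\Omega^*$, and $t=\varphi(y)/\varphi(x)$ and $s=\psi(x)/\psi(y)$ are positive.

Let $\chi\in\Omega^*$, scaled so that $\chi(x)=1$. Then $\chi\geq0$ on $C$: if
$v\in C$ and $\chi(v)<0$, then $\chi$ vanishes at $v-\chi(v)x$, which is in
$C^\circ$ by (C1). Evaluating $\chi$ at $y-tx$ and $x-sy$ gives
\[
t\leq\chi(y)/\chi(x)\leq1/s,
\]
and the two bounds are attained by $\varphi$ and $\psi$. So the products in
\eqref{eq:def} are positive and the largest one is $1/(st)$. We conclude since
$|\cdot|$ is non-decreasing on $\F_{\geq0}$.
\end{proof}

\section{Ultralimits of Hilbert geometries}\label{sec:ulim}

We keep the notation of Section~\ref{sub:setup} and the two assumptions of
Theorem~\ref{thm:A}.

\subsection{The ultralimit cone}
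Let $C_n\subset\R^d$ be one of the two closed cones over $\overline{\Omega_n}$,
so that $\Omega_n=\PP(C_n^\circ)$ and $C_n\cap-C_n=\{0\}$. Let
$C\subset\R_\omega^d$ be the set of ultralimits of $\omega$-bounded sequences
$v_n\in C_n$. It is a cone. Adding to $v_n$ a vector of $C_n^\circ$ of norm
$e^{-n\lambda_n}$ moves it into $C_n^\circ$ and does not change the ultralimit.
Hence $\PP(C)=\ulim\Omega_n$. We first express the assumptions in terms of $C$.

\begin{lemma}\label{lem:cone}
We have $C\cap-C=\{0\}$, and a non-zero $v\in C$ lies in $C^\circ$ if and only
if $\PP(v)\in\Omega_\omega$. In particular $\Omega_\omega=\PP(C^\circ)$.
\end{lemma}

\begin{proof}
Since $\PP(C)$ lies in an affine chart, some linear form $\ell$ has no zero on
$C\setminus\{0\}$. If $u,v\in C$ and $\ell(u)>0>\ell(v)$, then
$\ell(u)v-\ell(v)u\in C\cap\ker\ell=\{0\}$, so $\PP(u)=\PP(v)$. Thus if $\ell$
took both signs on $C$, the set $\PP(C)$ would be a point, and $\Omega_\omega$
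would be empty. We may therefore assume that $\ell>0$ on $C\setminus\{0\}$,
which gives the first claim.

The set $\PP(C^\circ)$ is open, hence contained in $\Omega_\omega$. Conversely,
$\PP^{-1}(\Omega_\omega)\cap\{\ell>0\}$ is open and contained in $C$, hence in
$C^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
The following statement compares the two distances and the two underlying sets
at the same time.

\begin{theorem}\label{thm:formula}
Let $p,q\in\prod_n\Omega_n$ with $p_\omega\in\Omega_\omega$. If
$q_\omega\in\Omega_\omega$, then
\[
d_\omega(p,q)=d_{\Omega_\omega}(p_\omega,q_\omega)<\infty.
\]
If $q_\omega\notin\Omega_\omega$, then $d_\omega(p,q)=\infty$.
\end{theorem}

\begin{proof}
Lift $p_n,q_n$ to unit vectors $x_n,y_n\in C_n^\circ$, with ultralimits
$x,y\in C\setminus\{0\}$. By Lemma~\ref{lem:cone} we have $x\in C^\circ$. By
Example~\ref{ex:real} there is an exit time $t_n>0$ for $(x_n,y_n)$, with a
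witness $\varphi_n$ of norm one.

The sequence $(t_n)$ is $\omega$-bounded. Otherwise $\ulim t_n^{-1}=0$, and
then $-x=\ulim t_n^{-1}(y_n-t_nx_n)\in C$, contrary to Lemma~\ref{lem:cone}.
Put $t=\ulim t_n\geq0$ and $\varphi=\ulim\varphi_n\neq0$. Taking ultralimits in
\[
y_n-t_nx_n\in C_n,\qquad\varphi_n(y_n-t_nx_n)=0,\qquad
\varphi_n\geq0\ \text{ on }C_n
\]
gives \eqref{eq:exit}. So $t$ is an exit time for $(x,y)$ in $C$. In the same
way, exit times $s_n$ for $(y_n,x_n)$ yield an exit time $s=\ulim s_n$ for
$(y,x)$. By Lemma~\ref{lem:birkhoff} over $\R$,
\[
d_\omega(p,q)=-\lim_\omega\log\big((s_nt_n)^{1/\lambda_n}\big)=-\log|st|,
\]
where $-\log0=\infty$.

If $q_\omega\in\Omega_\omega$, then $y\in C^\circ$. By Lemma~\ref{lem:birkhoff}
over $\R_\omega$, the right-hand side is finite and equals
$d_{\Omega_\omega}(p_\omega,q_\omega)$. If $q_\omega\notin\Omega_\omega$, then
$y=(y-tx)+tx$ is not in $C^\circ$. By (C1) this forces $t=0$, so
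$d_\omega(p,q)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Theorem~\ref{thm:formula} with $p=o$ shows that
\begin{equation}\label{eq:bounded}
d_\omega(o,q)<\infty\iff q_\omega\in\Omega_\omega.
\end{equation}
Every point of $\Omega_\omega\subset\ulim\Omega_n$ has the form $q_\omega$.
Hence $q\mapsto q_\omega$ maps the sequences at finite distance from $o$ onto
$\Omega_\omega$. It preserves pseudo-distances by Theorem~\ref{thm:formula}, so
it induces a bijective isometry $\overline\Phi$ between the quotients.

(2) Let $\gamma\in\Gamma$ and let $g_n$ be a lift of $\rho_n(\gamma)$ of
determinant $\pm1$; it is unique up to sign. The sequences $(g_n)$ and
$(g_n^{-1})$ are $\omega$-bounded if $\gamma$ is a generator, hence, by taking
products, for all $\gamma$. So $\ulim g_n$ is invertible, and its class
$\rho_\omega(\gamma)$ defines a homomorphism
$\rho_\omega\colon\Gamma\to\PGL(d,\R_\omega)$ with
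\begin{equation}\label{eq:equiv}
\ulim\rho_n(\gamma)q_n=\rho_\omega(\gamma)q_\omega
\qquad\text{for all }q\in\textstyle\prod_n\Omega_n.
\end{equation}
Thus $\rho_\omega(\Gamma)$ preserves $\ulim\Omega_n$, its interior
$\Omega_\omega$, and $d_{\Omega_\omega}$. This gives the action on
$X_{\Omega_\omega}$. The termwise action on $\prod_n\Omega_n$ preserves
$d_\omega$. By \eqref{eq:bounded} and \eqref{eq:equiv} it also preserves the
set of sequences at finite distance from $o$, so it descends to $X_\omega$.
Finally, \eqref{eq:equiv} says that $\overline\Phi$ is equivariant.
\end{proof}

\begin{remark}[Chords]\label{rem:chords}
That lines meet $\Omega_\omega$ in open segments, an ingredient of the proof in
\cite{FP25}, is here a by-product. In Lemma~\ref{lem:birkhoff}, assume that
$C\cap-C=\{0\}$ and $\PP(x)\neq\PP(y)$, and put $u=x-sy$ and $v=y-tx$. Then
$u+sv=(1-st)x$ and $tu+v=(1-st)y$ are non-zero elements of $C$, so $st<1$ and
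$\varphi(u),\psi(v)>0$. It follows that $au+bv\in C^\circ$ if and only if
$a,b>0$: apply $\varphi$ and $\psi$ for one direction, and (C1) for the other.
In the coordinate $b/a$, the line through $\PP(x)$ and $\PP(y)$ therefore meets
$\Omega$ in $]0,\infty[$, and the two points are $s$ and $1/t$. Their
cross-ratio with the endpoints is $1/(st)$. So for all convex sets in this
note, \eqref{eq:def} agrees with the definition by cross-ratios on lines.
\end{remark}

\section{Hilbert geometry of integral polytopes}\label{sec:poly}

\subsection{Preliminaries on polytopes}
Let $\F$ be an ordered valued field, and let $P$ be a polytope with non-empty
interior $\Omega$ in $\F^{d-1}=\F^{d-1}\times\{1\}\subset\F^d$. Let $C$ be the
cone over $P$ and $I$ the set of facets of $P$. We use the following textbook
facts \cite{Zie95}, whose proofs work over any ordered field, compare
\cite[\S1]{JLLS15}.
\begin{enumerate}
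\item[(P1)] We have $C=\{f_i\geq0\text{ for all }i\in I\}$, where $f_i$ is a
linear form whose kernel is spanned by the vertices of the facet $i$.
\item[(P2)] Every face other than $P$, including $\emptyset$, is the
intersection of the facets that contain it.
\item[(P3)] A maximal flag of non-empty faces has the form
$F=(\sigma_1\subset\dots\subset\sigma_d=P)$ with $\dim\sigma_j=j-1$. The
barycenters $b_j$ of the vertex sets of the $\sigma_j$ form a basis of $\F^d$,
and the simplices $S_F=\operatorname{conv}(b_1,\dots,b_d)$ cover $P$.
\end{enumerate}

On real tuples modulo constants we use the norm $\nH{w}=\max_kw_k-\min_kw_k$.
Let $E=\R^I/\R(1,\dots,1)$ and
\[
T\colon\Omega\to E,\qquad x\mapsto\big[(\log|f_i(x)|)_{i\in I}\big].
\]

\begin{lemma}\label{lem:T}
For $x,y\in\Omega$ we have $d_\Omega(x,y)=\nH{T(y)-T(x)}$. If $z\in[x,y]$, then
$d_\Omega(x,y)=d_\Omega(x,z)+d_\Omega(z,y)$.
\end{lemma}

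\begin{proof}
Put $r_i=f_i(y)/f_i(x)>0$. By (P1), $\min_ir_i$ and $\min_ir_i^{-1}$ are exit
times for $(x,y)$ and $(y,x)$, each witnessed by some $f_i$. The formula now
follows from Lemma~\ref{lem:birkhoff}.

If $z=(1-a)x+ay$ with $0\leq a\leq1$, then $f_i(z)/f_i(x)=1-a+ar_i$ and
$f_i(y)/f_i(z)=r_i/(1-a+ar_i)$ are non-decreasing functions of $r_i$. So the
vectors $T(z)-T(x)$ and $T(y)-T(z)$ attain their maxima at a common index, and
likewise their minima. Their norms therefore add up.
\end{proof}

\subsection{The geometric realization of the flag complex}\label{sub:model}
The \emph{Weyl chamber} is
\[
\Aap_\Lambda=\{[\alpha]\in\Lambda^d/\Lambda(1,\dots,1)\mid
\alpha_1\geq\dots\geq\alpha_d\},
\]
with the distance given by $\nH{\cdot}$. Call $j<d$ a \emph{jump} of $\alpha$
if $\alpha_j>\alpha_{j+1}$. The space $K=K(P,\Lambda)$ is the union of the
chambers $\Aap_\Lambda\times\{F\}$ over all maximal flags $F$, where
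$(\alpha,F)$ is identified with $(\alpha,F')$ if $\sigma_j=\sigma'_j$ for every
jump $j$ of $\alpha$. The \emph{cone point} is the class of $(0,F)$. The
distance $d_K$ between two points is the infimum of the lengths of finite
chains joining them, each step being taken and measured in one chamber.

For a maximal flag $F$ and a facet $i$, let $j_F(i)$ be the least $j$ such that
$\sigma_j\not\subset i$. The map $j_F\colon I\to\{1,\dots,d\}$ is onto. Indeed,
by (P2) some facet contains $\sigma_{j-1}$ but not $\sigma_j$, where
$\sigma_0=\emptyset$.

\begin{lemma}\label{lem:iota}
The formula $\iota(\alpha,F)=[(\alpha_{j_F(i)})_{i\in I}]$ defines an injective
map $\iota\colon K\to E$. It is isometric on each chamber, hence $1$-Lipschitz
for $d_K$.
\end{lemma}

\begin{proof}
Let $w_i=\alpha_{j_F(i)}$ and $I(\sigma)=\{i\in I\mid\sigma\subset i\}$.
Telescoping gives
\[
w=\alpha_1\mathbf 1_I-\sum_{j\text{ jump of }\alpha}
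(\alpha_j-\alpha_{j+1})\,\mathbf 1_{I(\sigma_j)},
\]
so $\iota$ respects the identifications. The sets $I(\sigma_j)$ in this sum are
strictly nested, and they are exactly the non-empty proper sublevel sets of
$w$. Their coefficients are the gaps between consecutive values of $w$. By
(P2), $I(\sigma_j)$ determines $\sigma_j$, and hence $j$. So $[w]$ determines
the point $(\alpha,F)$ of $K$.

As $j_F$ is onto, the restriction of $\iota$ to a chamber only repeats
coordinates, and thus preserves distances.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Given a maximal flag $F$, define a basis $\eb$ by $e_j=b_j-b_{j-1}$, where
$b_0=0$. Then
\[
x=\sum_jc_jb_j=\sum_jx_je_j\quad\text{with}\quad x_j=c_j+\dots+c_d.
\]
Moreover $f_i(b_j)$ is zero for $j<j_F(i)$ and positive otherwise, so
\begin{equation}\label{eq:facet}
f_i(x)=\sum_{j\geq j_F(i)}c_jf_i(b_j).
\end{equation}
A point of $S_F$ thus lies in $\Omega$ if and only if $c_d>0$. In other words
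$\Omega_F\coloneqq\Omega\cap S_F$ is given in homogeneous coordinates by
$x_1\geq\dots\geq x_d>0$. The map
\[
\log_\eb\colon\Omega_F\to\Aap_\Lambda,\qquad
x\mapsto[\log|x_1|,\dots,\log|x_d|]
\]
is onto. Indeed, given $\alpha$, choose $x_j>0$ with $\log|x_j|=\alpha_j$,
taking equal elements for equal entries; they are then in non-increasing order.

We prove Theorem~\ref{thm:B} in the following more precise form.

\begin{theorem}\label{thm:poly}
Assume that $|\cdot|$ is ultrametric and that $P$ is integral. Then there is a
map $\Psi\colon\Omega\to K$ such that $\Psi(x)=(\log_\eb x,F)$ for every maximal
flag $F$ and every $x\in\Omega_F$. It induces an isometry from $X_\Omega$ onto
$K$ and sends the barycenter of $P$ to the cone point. Moreover $\iota$ is an
isometric embedding.
\end{theorem}

\begin{proof}
\textbf{Step 1: Definition of $\Psi$.}
By (P1) we can choose the $f_i$ with coefficients in $\K$. Non-zero elements of
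$\K$ have absolute value $1$, since they and their inverses have absolute value
at most $1$. For $a,b\geq0$ we have $|a+b|=\max\{|a|,|b|\}$, by the ultrametric
inequality and monotonicity. Hence for $x\in\Omega_F$, equation
\eqref{eq:facet} gives
\[
|f_i(x)|=\max_{j\geq j_F(i)}|c_j|=|x_{j_F(i)}|,
\qquad\text{that is,}\qquad T(x)=\iota(\log_\eb x,F).
\]
The $\Omega_F$ cover $\Omega$ and $\iota$ is injective. So
$\Psi\coloneqq\iota^{-1}\circ T$ is well defined, has the stated form, and is
onto. The barycenter $b_d=e_1+\dots+e_d$ is sent to $(0,F)$.

\textbf{Step 2: $\Psi$ preserves distances.}
By Lemmas~\ref{lem:T} and~\ref{lem:iota},
\[
d_\Omega(x,y)=\nH{\iota\Psi(y)-\iota\Psi(x)}\leq d_K(\Psi(x),\Psi(y)),
\]
with equality if $x$ and $y$ lie in a common $\Omega_F$. For the reverse
inequality we subdivide $[x,y]$, as is done in \cite{FP25}. Each $S_F$ meets
$[x,y]$ in a closed segment or not at all, and these segments cover $[x,y]$.
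List their endpoints in order as $x=z_0,\dots,z_m=y$. Any two consecutive ones
lie in a common $\Omega_F$, so by Lemma~\ref{lem:T}
\[
d_K(\Psi(x),\Psi(y))\leq\sum_{k=1}^md_\Omega(z_{k-1},z_k)=d_\Omega(x,y).
\]
Equality thus holds throughout. As $\Psi$ is onto, this proves the claims about
both $\Psi$ and $\iota$.
\end{proof}

\subsection{Real polytopes and proof of Corollary \ref{cor:C}}

\begin{proof}
Let $P$ be real and $K=K(P,\R)$. The convex hull of $P$ over a Robinson field
is an integral polytope with the same face lattice, and $\Lambda=\R$. So
$\iota\colon K\to E$ is an isometric embedding by Theorem~\ref{thm:poly}. Its
image is closed and invariant under dilations.

Now work over $\R$. Let $\mu$ and $M$ be the least and greatest non-zero values
of the $f_i$ at barycenters of faces. For $x\in\Omega_F$, equation
\eqref{eq:facet} gives $\mu\,x_{j_F(i)}\leq f_i(x)\leq M\,x_{j_F(i)}$, hence
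\[
\nH{T(x)-\iota(\log_\eb x,F)}\leq c\coloneqq\log(M/\mu).
\]
As $\log_\eb$ is onto, the isometric copy $\frac1\lambda T(\Omega)$ of
$(\Omega,\frac1\lambda d_\Omega)$ is within Hausdorff distance $c/\lambda$ of
$\iota(K)$. For a fixed base point $x_0$ we have $\frac1\lambda T(x_0)\to0$.
Since $E$ is finite-dimensional, the statements on pointed limits and
asymptotic cones follow.
\end{proof}

\end{document}
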